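\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\title{Accelerated fronts without a comparison principle:\\ exact profile and an unstable plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invasions driven by heavy tails in $\R^d$, for nonlocal equations and systems whose nonlinearity need not preserve order. The main example is the doubly nonlocal logistic equation, with no relation between the dispersal and competition kernels. We prove that the front converges to an explicit profile built from the kinetic ordinary differential equation. If the kernels are analytic near infinity, this profile describes the solution everywhere outside a small core. For algebraic tails the front is exponentially far away, while the core has radius $O(t)$. Hence the solution approaches the positive constant state on almost all of the invaded region, even when this state is Turing unstable. An example shows that the order $t$ for the core is optimal.
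\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Object of study}
We consider the equation
\begin{equation}\label{eq:log}
\partial_t u=\ka\, a*u-mu-\frac{\beta}{\theta}\,u\,(b*u),\qquad u(x,0)=u_0(x),\quad x\in\R^d,
\end{equation}
and the systems \eqref{eq:sys} which generalize it. Here $\ka>m>0$, $\beta=\ka-m$, $\theta>0$, and $a,b$ are probability densities describing dispersal and competition. This is the mean-field equation of the Bolker--Pacala model \cite{BP,FM}. Its constant stationary solutions are $0$ and $\theta$.

A heavy tail of $a$ makes the population spread faster than linearly. Finkelshtein, Kondratiev and Tkachov \cite{FKT} described this in every dimension. For regular heavy tails, localized data and $\Lambda(t)=\{a\geq e^{-\beta t}\}$, they proved that, for small $\eps>0$,
\begin{equation}\label{eq:FKT}
u\to\theta\ \text{ on }\Lambda(t-\eps t),\qquad u\to0\ \text{ outside }\Lambda(t+\eps t),
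\end{equation}
uniformly as $t\to\infty$. Their theory requires the comparison principle, which for \eqref{eq:log} they obtain from the inequality $\ka a\geq\beta b$.

This restriction excludes a different type of dynamics. The linearization of \eqref{eq:log} at $\theta$ has the symbol $\ka(\hat a-1)-\beta\hat b$. Let $b$ be uniform on a ball of radius $R$. Then $\hat b(\xi_0/R)$ is a negative constant for a suitable $\xi_0$, while $\hat a(\xi_0/R)\to1$ as $R\to\infty$. So, for every $a$, competition of long enough range makes $\theta$ unstable to spatially periodic perturbations (Turing instability).

We answer two questions. Where is an accelerating front when there is no comparison principle? What does it leave behind when the only positive constant state is unstable?

\subsection{Description of results}
Let $p$ be a positive smooth function which, for large $|x|$, is a multiple of an entry in the first column below. The function $\ell$ is the length over which $p$ changes by a bounded factor. The last two columns give orders of magnitude.
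\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}\hline
$p(x)$ & $\ell(x)$ & front radius & core radius\\\hline
$|x|^{-d-\alpha}$, $\alpha>0$ & $|x|$ & $e^{\beta t/(d+\alpha)}$ & $t$\\\hline
$e^{-(\log|x|)^\lambda}$, $\lambda>1$ & $|x|(\log|x|)^{1-\lambda}$ & $e^{(\beta t)^{1/\lambda}}$ & $t(\log t)^{\lambda-1}$\\\hline
$e^{-|x|^\gamma}$, $0<\gamma<\frac12$ & $|x|^{1-\gamma}$ & $t^{1/\gamma}$ & $t^{1/(1-\gamma)}$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:log}
Let $a$ be bounded, with $a(x)/p(x)\to1$ as $|x|\to\infty$. Let $b$ have a finite first moment and be bounded below by a positive constant near the origin. Let $u_0\geq0$ be bounded and compactly supported, with positive integral. Then the solution of \eqref{eq:log} is bounded, and
\[
A:=\ka\int_0^\infty e^{-\beta t}\int_{\R^d}u(x,t)\,dx\,dt\in(0,\infty).
\]
Put $U(x,t)=\dfrac{\theta Ae^{\beta t}p(x)}{\theta+Ae^{\beta t}p(x)}$. The following hold as $t\to\infty$.
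\begin{enumerate}
\item For every $S>0$, $u/U\to1$ uniformly on $\{x: e^{\beta t}p(x)\leq S\}$.
\item Suppose that $a=p$ and $b=0$ outside some ball or, more generally, that \eqref{A5} below holds. Then there is $C_*>0$ such that $u/U\to1$ uniformly on $\{x:\ell(x)\geq C_*t\}$.
\end{enumerate}
\end{theorem}

We call $\{\ell(x)<C_*t\}$ the \emph{core}. For algebraic tails, item 2 gives
\[
u(x,t)\to\theta\quad\text{uniformly for}\quad C_*t\leq|x|\leq o\bigl(e^{\beta t/(d+\alpha)}\bigr),
\]
\emph{whether or not $\theta$ is stable}. Thus \eqref{eq:FKT} survives the loss of the comparison principle once the core is removed. Moreover, $\eps t$ can be replaced by any function tending to infinity.

The size of this plateau is unexpected. The front passes $x$ at a time of order $\log|x|$, with a gradient of order $1/|x|$. A generic perturbation of that size would destroy an unstable state in a further time $O(\log|x|)$. The theorem shows that the state lasts for a time of order $|x|$.

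Theorem~\ref{thm:log} is a special case of Theorems~\ref{thm:front} and~\ref{thm:plateau}. They cover systems, general nonlinear rates, anisotropic tails and heavy-tailed initial conditions. In that class the linear size of the core cannot be improved.

\begin{example}\label{ex:sharp}
Let $d=1$, $a_0(x)=\frac1{\pi(1+x^2)}$, $\eps=\frac1{100}$, and
\begin{equation}\label{eq:ex}
\partial_tu=\eps(a_0*u-u)+u\bigl(g(u)-2u(x-1,t)\bigr),\qquad u_0=3\cdot\mathbf 1_{[0,1)}.
\end{equation}
Here $g(y)=1-y$ for $y\leq2$, $g(3)=5$, $g(y)=-1$ for $y\geq4$, and $g$ is affine on $[2,3]$ and $[3,4]$. The state $\theta=\frac13$ is Turing unstable, yet $u\to\frac13$ uniformly for $C_*t\leq|x|\leq o(e^{t/2})$. On the other hand, there is $\tau>0$ such that, for all integers $n\geq0$, $x\in[n,n+1)$ and $t\geq\tau n$,
\[
u(x,t)\geq\tfrac34\quad(n\text{ even}),\qquad u(x,t)\leq\tfrac1{10}\quad(n\text{ odd}).
\]
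So an exponentially fast front is followed by an unstable plateau, and then by a pattern which advances linearly. The proof is in the Appendix.
\end{example}

We do not describe the solution inside the core. We prove a lower bound on the core only in this example, and not for \eqref{eq:log}. Unbounded generators are not treated. Neither are the tails $e^{-|x|^\gamma}$ with $\gamma\geq\frac12$, for which the radius $t^{1/(1-\gamma)}$ is no longer small compared with that of the front.

\subsection{Overview of literature}
Acceleration for local Fisher--KPP reactions was proved by Garnier \cite{Gar} and, for fractional diffusion, by Cabr\'e and Roquejoffre \cite{CR}. Finer information on level sets and flattening is in \cite{BGHP,RT} and in the recent paper of Hu \cite{Hu}. See \cite{FKT} for nonlocal monotone reactions, \cite{CY} for cooperative systems, and \cite{BCL,ZZ} for degenerate reactions. All these works use comparison. In that setting the role of the kinetic equation is well understood, and constants analogous to $A$ appear for heavy-tailed branching processes \cite{RSZ,DG}. We do not claim the form of $U$ as a new idea.

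Without comparison, the theory concerns mainly fronts of finite speed; see \cite{BNPR,HR,BHR} for nonlocal competition and \cite{Gir} for systems. Patterns for \eqref{eq:log} were constructed in \cite{KT}. Unstable plateaus behind fronts of finite speed were studied in \cite{MP,NPT,FH}. We know of no earlier theorem on an unstable plateau behind an accelerating front, nor of an exact accelerating profile for non-monotone systems.

The proof of the plateau borrows two classical devices. One is an iteration which loses analyticity radius at each step \cite{Nis,Nei}. The other is the complex distortion of space, in the form used by Hunziker \cite{Hun}.

Section~\ref{sec:gen} states the general results and Section~\ref{sec:scheme} explains the method. Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:proofs} contains the proofs. Theorem~\ref{thm:log} and Example~\ref{ex:sharp} are deduced in the Appendix.

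\section{Assumptions and general results}\label{sec:gen}

\subsection{Assumptions}
For $u(x,t)\in\R^N$ we consider
\begin{equation}\label{eq:sys}
\partial_tu=a*u-mu-G(b*u)\,u,\qquad u(\cdot,0)=u_0 .
\end{equation}
Now $a$ is an $N\times N$ matrix of finite nonnegative measures, $b$ is an $I\times N$ matrix of finite signed measures, and $m\in\R$. The map $G:\R^I\to\R^{N\times N}$ is locally Lipschitz, with $G(0)=0$. No sign or monotonicity is imposed on $G$. Atoms at the origin give local terms. A solution is a Borel function which is $C^1$ in $t$ for each $x$ and satisfies \eqref{eq:sys} everywhere.

Write $\bar a=a(\R^d)$, $\bar b=b(\R^d)$ and $B=\bar a-m\,\mathrm{Id}$. Let $|a|$ and $|b|$ be the sums of the total variation measures of the entries. Spatially constant solutions obey the \emph{kinetic equation}
\[
\dot y=f(y):=By-G(\bar by)y .
\]
We assume that
\begin{equation}\label{A1}\tag{A1}
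\bar a\text{ is irreducible, with Perron root }\ka,\text{ and }\beta:=\ka-m>0 .
\end{equation}
Let $\be,\be^*$ be positive right and left Perron vectors with $\be^*\cdot\be=1$. Then $e^{-\beta t}e^{tB}y\to(\be^*\cdot y)\be$ as $t\to\infty$. On $\mathbb C^N$ we use the norm $\|y\|=\max_i|y_i|/\be_i$; for matrices and on $\mathbb C^I$, $\|\cdot\|$ is any fixed norm. A contraction argument near $s=-\infty$ gives a unique kinetic solution with $\Phi(s)=e^{\beta s}\be+O(e^{2\beta s})$ as $s\to-\infty$. We assume that
\begin{equation}\label{A2}\tag{A2}
\Phi\text{ exists and is bounded on }\R .
\end{equation}

The tail is described by increasing, concave, unbounded $C^1$ functions $\phi:[0,\infty)\to[0,\infty)$ and $\ell:[0,\infty)\to[1,\infty)$. We write $\phi(x)=\phi(|x|)$, $\ell(x)=\ell(|x|)$ and $h(x)=\exp\bigl(-\phi(|x|)+|x|\phi'(|x|)\bigr)$. For some $\sigma\in(0,1)$ and $k>1/\sigma$, we assume that
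\begin{equation}\label{A3}\tag{A3}
\phi'\ell\text{ is bounded},\qquad \phi^k=o(\ell)\text{ at infinity},\qquad\int_{\R^d}(1+|x|)^\sigma h(x)\,dx<\infty .
\end{equation}
Fix $r_0\geq1$ large and $\delta_0>0$ small, so that $\delta_0\ell(x)\leq|x|/2$ for $|x|\geq r_0$.

\begin{definition}
A function $q$ has an \emph{analytic tail} if, for each $|x|\geq r_0$, the function $\zeta\mapsto q(x+\zeta)$ extends holomorphically from real $\zeta$ to the ball $\{\zeta\in\mathbb C^d:|\zeta|<\delta_0\ell(x)\}$. We denote the extension by $q(x;\zeta)$ and the supremum of its norm by $q^*(x)$. A measure has an analytic tail if it has such a density on $\{|x|\geq r_0/2\}$.
\end{definition}

Let $p\in C^1(\R^d)$ be a reference function with an analytic tail, such that $p\geq ce^{-\phi}$ for some $c>0$ and $p^*\leq Ce^{-\phi}$. We assume that $u_0$ is bounded, that $a$ has a density outside a ball, and that
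\begin{equation}\label{A4}\tag{A4}
\lim_{|x|\to\infty}\frac{a(x)}{p(x)}=a_\infty,\qquad\lim_{|x|\to\infty}\frac{u_0(x)}{p(x)}=u_\infty,\qquad\int|w|^\sigma\,|b|(dw)<\infty .
\end{equation}

The last two assumptions are used only for the plateau. Let $\cO$ be the closure of $\Phi(\R)$.
\begin{gather}
\begin{gathered}a,\ b,\ u_0\text{ have analytic tails},\qquad a^*+u_0^*\leq Ce^{-\phi},\\ \textstyle\int_{|x|\geq r_0}|x|^\sigma b^*(x)\,dx<\infty;\end{gathered}\label{A5}\tag{A5}\\[1mm]
\begin{gathered}G\text{ is real-analytic near }\bar b\,\cO,\qquad\Phi(s)\to\theta\text{ as }s\to+\infty,\\ \text{the eigenvalues of }f'(\theta)\text{ have negative real parts.}\end{gathered}\label{A6}\tag{A6}
\end{gather}
Condition \eqref{A5} puts no restriction on $a,b,u_0$ in a bounded region, and it allows $b$ to have a heavier tail than $a$. Condition \eqref{A6} asks only for stability under \emph{spatially constant} perturbations.

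\subsection{General results}
Put
\[
T(x)=\phi(x)/\beta,\qquad\Lambda(t)=\{T\leq t\},\qquad W(x,t)=\min\{1,e^{\beta t-\phi(x)}\}.
\]
For a solution $u$, define $M(t)=\int u(x,t)\,dx$ and
\[
A=\be^*\cdot\Bigl(u_\infty+a_\infty\int_0^\infty e^{-\beta t}M(t)\,dt\Bigr),\qquad U(x,t)=\Phi\Bigl(t+\frac1\beta\log\bigl(Ap(x)\bigr)\Bigr).
\]

\begin{theorem}[The front]\label{thm:front}
Assume \eqref{A1}--\eqref{A4}, and let $u$ be a bounded solution of \eqref{eq:sys}. Then $\|u\|\leq C_0W$ for some $C_0$, and $A$ is finite. If $A>0$, then for every $S>0$,
\[
\lim_{t\to\infty}\ \sup_{x\notin\Lambda(t-S)}\frac{\|u(x,t)-U(x,t)\|}{W(x,t)}=0 .
\]
\end{theorem}

\begin{theorem}[The plateau]\label{thm:plateau}
Assume \eqref{A1}--\eqref{A6}, and let $u$ be a bounded solution of \eqref{eq:sys} with $A>0$. Then there is $C_*>0$ such that
\[
\lim_{t\to\infty}\ \sup_{\ell(x)\geq C_*t}\frac{\|u(x,t)-U(x,t)\|}{W(x,t)}=0 .
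\]
In particular, if $S(t)\to\infty$, then $u\to\theta$ uniformly on $\Lambda(t-S(t))\cap\{\ell\geq C_*t\}$.
\end{theorem}

By \eqref{A3}, the core lies in $\Lambda(t^{1/k})$ for large $t$, and $1/k<1$. For a nonnegative solution, $A>0$ if $u_\infty\neq0$. It is also positive if $a_\infty\neq0$ and each component of $u_0$ has positive integral.

\section{Scheme of the proof}\label{sec:scheme}
Write \eqref{eq:sys} as
\begin{equation}\label{eq:E}
\partial_tu=f(u)+E[u],\qquad E[v]:=a*v-\bar av-\bigl(G(b*v)-G(\bar bv)\bigr)v .
\end{equation}
The term $E[v]$ is small where $v$ varies slowly.

\subsection{The front}
Only the linear part of \eqref{eq:sys} preserves order. This suffices to bound $\|u\|$ and $\|u-U\|$ by scalar barriers. The nonlinear terms are absorbed by letting the barriers grow quickly as the front passes. Such an argument cannot reach far behind the front, because perturbations really do grow there.

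\subsection{The plateau}
We construct approximations $v_n$. On a core which grows with $n$, we let $v_n$ be the true solution, about which we use only $\|u\|\leq C_0W$. Outside that core we solve, separately at each point, the \emph{stable} ordinary differential equation
\[
\partial_tv_{n+1}=f(v_{n+1})+E[v_n].
\]
The functions $v_n$ extend holomorphically to large complex balls. The core affects distant points only through the analytic tails of the kernels, so it does not spoil this property. We give up a fixed large amount $K$ of radius at each step. Cauchy's estimate then makes $E[v_n]$ small, and all the $v_n$ stay close to $U$.

On the real space the scheme is a Picard iteration, with error $Ce^{Lt}(Lt)^n/n!$. The factor $e^{Lt}$ accounts for every possible instability, and $n=O(t)$ steps overcome it. The total loss of radius is $Kn=O(t)$. The available radius is of order $\ell(x)$, which gives the condition $\ell(x)\geq C_*t$.

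\section{Technical tools}\label{sec:tools}

\subsection{Convolutions with the weight}
We assume \eqref{A1}--\eqref{A4}. Put $\omega_D(w)=\min\{1,|w|/D\}$ and
\[
\chi_R(t)=\int_{|y|\geq R}h(y)\min\{1,e^{\phi(y)-\beta t}\}\,dy,\qquad\chi=\chi_0 .
\]
These functions are nonincreasing in $t$, and $\chi_R(0)\to0$ as $R\to\infty$. Since $\phi\leq C\ell^{1/k}\leq C(1+|x|)^\sigma$,
\[
\int_0^\infty\chi(t)\,dt=\beta^{-1}\int h\,(1+\phi)\,dy<\infty .
\]
Let $a^\sharp(dw)=\mathbf 1_{|w|\leq r_0}|a|(dw)+e^{-\phi(w)}dw$. Then $|a|\leq Ca^\sharp$, since $r_0$ is large.

\begin{lemma}\label{le:conv}
For all $D\geq1$, $R\geq0$, $t\geq0$ and $x\in\R^d$,
\begin{equation}\label{eq:conv}
\int_{|x-w|\geq R}\omega_D(w)\bigl(W(x,t)+W(x-w,t)\bigr)a^\sharp(dw)\leq C\bigl(D^{-\sigma}+\chi_R(t)\bigr)W(x,t).
\end{equation}
Moreover, $|a|*W\leq CW$.
\end{lemma}
\begin{proof}
By concavity, $\phi(w+y)\leq\phi(y)+|w|\phi'(|w|)$ when $|w|\leq|y|$. That is,
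\begin{equation}\label{eq:sub}
e^{-\phi(w)-\phi(y)}\leq e^{-\phi(w+y)}h(w),\qquad|w|\leq|y| .
\end{equation}
We have $\omega_D(w)\leq D^{-\sigma}|w|^\sigma$, and $W(x-w,t)\leq CW(x,t)$ for $|w|\leq r_0$. So it remains to estimate $\int\omega_D(w)e^{-\phi(w)}W(y,t)\,dw$ over $|y|\geq R$, where $y=x-w$. If $W(x,t)=1$, this integral is at most $CD^{-\sigma}$.

Otherwise $W(x,t)=e^{\beta t-\phi(x)}$. Where $|w|\leq|y|$, \eqref{eq:sub} bounds the integrand by $\omega_D(w)h(w)W(x,t)$. Where $|y|\leq|w|$, we write
\[
W(y,t)=e^{\beta t-\phi(y)}\min\{1,e^{\phi(y)-\beta t}\},
\]
and \eqref{eq:sub} gives the bound $h(y)\min\{1,e^{\phi(y)-\beta t}\}W(x,t)$. This proves \eqref{eq:conv}. The last claim follows by taking $D=1$ and $R=0$, and treating $|w|\leq1$ directly.
\end{proof}

We call a function $\xi$ \emph{flat} if
\[
\|\xi(x-w,t)-\xi(x,t)\|\leq C\omega_{\ell(x)}(w)\bigl(W(x,t)+W(x-w,t)\bigr).
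\]
If $|w|\leq c\ell(x)$ with $c$ small, then $\ell\geq\ell(x)/2$ on the segment from $x$ to $x-w$. By \eqref{A3} and Cauchy's estimate, $\phi$ and $\log p$ then vary by at most $C|w|/\ell(x)$ on it. Hence $W$ is flat, and so is any Lipschitz function of $W(x,t-S)$ with $S\geq0$. The profile $U$ is also flat, because $\|\Phi(s)\|+\|\Phi'(s)\|\leq C\min\{1,e^{\beta s}\}$.

For flat $\xi$, Lemma~\ref{le:conv} and \eqref{A4} give
\begin{equation}\label{eq:flat}
\begin{aligned}
\int\|\xi(x-w,t)-\xi(x,t)\|\,|a|(dw)&\leq C\bigl(\ell(x)^{-\sigma}+\chi(t)\bigr)W(x,t),\\
\int\|\xi(x-w,t)-\xi(x,t)\|\,|b|(dw)&\leq C\ell(x)^{-\sigma}.
\end{aligned}
\end{equation}
Finally, by \eqref{A3},
\begin{equation}\label{eq:chibar}
\ell(x)^{-\sigma}+\chi(t)\leq C_S\,\bar\chi(t)\quad\text{if }t\leq T(x)+S,\qquad\bar\chi(t):=\chi(t)+(1+t)^{-k\sigma}.
\end{equation}
The function $\bar\chi$ is nonincreasing and integrable.

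\subsection{Scalar barriers}
\begin{lemma}\label{le:comp}
Let $q$ and $\xi\geq0$ be bounded Borel functions on $\R^d\times[t_0,\infty)$, Lipschitz in $t$, with $\|q\|\leq\xi$ at $t=t_0$. Suppose that
\[
\|\partial_tq-a*q+mq\|\leq Q[\|q\|].
\]
Here $Q$ acts on bounded nonnegative functions of $x$, preserves order, and is Lipschitz in the supremum norm on bounded sets, uniformly in $t$. Suppose also that, for each $x$ and almost every $t$ with $\|q(x,t)\|>\xi(x,t)$,
\begin{equation}\label{eq:super}
\partial_t\xi\geq\beta\xi+\Bigl\|\int\bigl(\xi(x-w,t)-\xi(x,t)\bigr)a(dw)\be\Bigr\|+Q[\xi].
\end{equation}
Then $\|q\|\leq\xi$ for all $t\geq t_0$.
\end{lemma}
\begin{proof}
Let $z(t)=\sup_{s\leq t}\sup_x(\|q\|-\xi)_+$ and $\varpi=\pm q_i/\be_i-\xi$. We have $\pm q\leq(\xi+z)\be$, $a\geq0$ and $\bar a\be=\ka\be$. Also $Q[\|q\|]\leq Q[\xi]+Cz$. So \eqref{eq:super} gives $\partial_t\varpi\leq Cz$ almost everywhere on $\{\varpi>0\}$. Hence $z(t)\leq C\int_{t_0}^tz$, and $z=0$.
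\end{proof}

\subsection{The profile at complex points}
In the rest of this section we also assume \eqref{A5}, \eqref{A6} and $A>0$. Fix $\eta\in(0,1)$ so small that, with $\cN$ the closed $\eta$-neighbourhood of $\cO$ in $\mathbb C^N$, $G$ is holomorphic near $\bar b\,\cN$.

\begin{lemma}\label{le:orbit}
There are $\delta,\nu>0$, with $8\delta\leq\delta_0$ and $8\delta\ell'(0)\leq1$, such that the following holds for $|x|\geq r_0$ and $|\zeta|\leq2\delta\ell(x)$. The function
\[
U(x,t;\zeta)=\Phi\bigl(t+\beta^{-1}\log(Ap(x;\zeta))\bigr)
\]
is well defined, solves the kinetic equation, and stays within $\eta/2$ of $\cO$. It satisfies $\|U(x,t;\zeta)\|\leq CW(x,t)$ and
\begin{equation}\label{eq:Uearly}
U(x,t;\zeta)=Ap(x;\zeta)e^{\beta t}\be+O\bigl(W(x,t)^2\bigr),\qquad t\leq T(x).
\end{equation}
The propagator $P$ of the equation $\dot z=f'(U(x,t;\zeta))z$ satisfies
\begin{equation}\label{eq:prop}
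\|P(t,s)\|\leq C\,\frac{W(x,t)}{W(x,s)}\,e^{-\nu(t-\max\{s,T(x)\})_+},\qquad s\leq t .
\end{equation}
\end{lemma}
\begin{proof}
The flow $\mathcal F_\tau$ of $f$ is holomorphic near $\cO$ for all small complex $\tau$, and it fixes $0$ and $\theta$. So $\Phi(s+i\tau):=\mathcal F_{i\tau}(\Phi(s))$ extends $\Phi$ to a strip. In a thin enough strip, $\Phi$ stays within $\eta/2$ of $\cO$. Uniformly there, $\Phi(s)=e^{\beta s}\be+O(e^{2\beta\operatorname{Re}s})$ on the left, and $\Phi\to\theta$ exponentially on the right.

Consequently $f'(\Phi)-B$ is integrable along horizontal half-lines on the left, and $f'(\Phi)-f'(\theta)$ is integrable on the right. By Gronwall's inequality, the propagator over a time $s'$ is at most $Ce^{\beta s'}$ in the left half of the strip and $Ce^{-\nu s'}$ in the right half.

Cauchy's estimate gives $|p(x;\zeta)/p(x)-1|\leq C\delta$. For small $\delta$, therefore, $\beta^{-1}\log(Ap(x;\zeta))$ lies in the strip, with real part $-T(x)+O(1)$. All the claims follow.
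\end{proof}

We fix this $\delta$. For each $R$, as $|x|\to\infty$,
\begin{equation}\label{eq:vitali}
\begin{aligned}
a(x-y;\zeta)&=a_\infty\,p(x;\zeta)+o(e^{-\phi(x)}),\\
u_0(x;\zeta)&=u_\infty\,p(x;\zeta)+o(e^{-\phi(x)}),
\end{aligned}
\end{equation}
uniformly for $|y|\leq R$ and $|\zeta|\leq2\delta\ell(x)$. Indeed, the functions
\[
z\mapsto e^{\phi(x)}(a-a_\infty p)(x;\ell(x)z)
\]
are uniformly bounded and holomorphic on $|z|<\delta_0$. They tend to zero at real points by \eqref{A4}, and hence locally uniformly by Montel's theorem. The same applies to $u_0$. The shift by $y$ is negligible by Cauchy's estimate, since $\ell(x)\to\infty$.

\subsection{Convolutions of locally analytic functions}
Let $\rho:\R^d\to\R$ satisfy
\begin{equation}\label{eq:rho}
|\rho(x)-\rho(x-w)|\leq2\delta\bigl(\ell(w)-\ell(0)\bigr).
\end{equation}
In particular, $\rho$ is $\frac14$-Lipschitz. We call a bounded Borel function $v$ on $\R^d$ \emph{$\rho$-analytic} if, whenever $\rho(x)>0$, the function $\zeta\mapsto v(x+\zeta)$ extends holomorphically to $|\zeta|<\rho(x)$. We write $v(x;\zeta)$ for the extension and put $v(x;0)=v(x)$ for every $x$. No regularity is required on $\{\rho\leq0\}$.

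\begin{lemma}\label{le:key}
Let $v$ be $\rho$-analytic, with $\|v(x;\zeta)\|\leq C_1W(x,t)$ wherever $v(x;\zeta)$ is defined. Let $K\geq r_0+2\delta\ell(r_0)$. Then $a*v$ and $b*v$ are $(\rho-K)$-analytic. For $|\zeta|<\rho(x)-K$ and $D=\rho(x)-|\zeta|$,
\begin{gather}
\|(b*v-\bar bv)(x;\zeta)\|\leq CC_1D^{-\sigma},\label{eq:keyb}\\
\begin{aligned}\Bigl\|(a*v-\bar av)(x;\zeta)-\int_{|y|<R}&a(x-y;\zeta)v(y)\,dy\Bigr\|\\&\leq CC_1\bigl(D^{-\sigma}+\chi_R(t)\bigr)W(x,t).\end{aligned}\label{eq:keya}
\end{gather}
Here $R=0$, or $R$ is any radius such that $\rho\leq0$ on $\{|y|<R\}$. The constant $C$ does not depend on $\rho$, $K$, $R$ or $t$.
\end{lemma}
\begin{proof}
Fix $x$ with $r:=\rho(x)-K>0$, and put
\[
\lambda(w)=2\delta\bigl(\ell(w)-\ell(r_0)\bigr)_+,\qquad\psi(w)=\min\{1,\lambda(w)/r\}.
\]
By \eqref{eq:rho} and the choice of $K$,
\begin{equation}\label{eq:room}
\rho(x-w)\geq r-\lambda(w).
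\end{equation}

\emph{Extension.} For real $|\zeta|<r$, the map $w\mapsto\psi(w)\zeta$ is $\frac14$-Lipschitz and vanishes for $|w|\leq r_0$. The bi-Lipschitz substitution $w\mapsto w+\psi(w)\zeta$ therefore gives
\begin{equation}\label{eq:contour}
(a*v)(x+\zeta)=\int a_\zeta(dw)\,v\bigl(x-w;(1-\psi(w))\zeta\bigr).
\end{equation}
Here $a_\zeta=a$ on $|w|\leq r_0$, and elsewhere
\[
a_\zeta(dw)=a\bigl(w;\psi(w)\zeta\bigr)\bigl(1+\zeta\cdot\nabla\psi(w)\bigr)\,dw .
\]

The right side of \eqref{eq:contour} makes sense for complex $|\zeta|<r$. For the kernel, $|\psi\zeta|\leq\lambda(w)<\delta_0\ell(w)$. For $v$, either $\psi(w)=1$ and only the real value $v(x-w)$ occurs, or $|(1-\psi)\zeta|<r-\lambda(w)\leq\rho(x-w)$ by \eqref{eq:room}. Since $|a_\zeta|\leq Ca^\sharp$, the integral is holomorphic in $\zeta$. The same formula for constant $v$ shows that $a_\zeta(\R^d)=\bar a$. Hence
\begin{equation}\label{eq:diff}
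(a*v-\bar av)(x;\zeta)=\int a_\zeta(dw)\,\Delta(w),\qquad\Delta(w):=v\bigl(x-w;(1-\psi)\zeta\bigr)-v(x;\zeta).
\end{equation}

\emph{Estimates.} Suppose that $|w|\leq D/4$. Then $|w+\psi\zeta|\leq\frac54|w|\leq D/2$. By uniqueness of holomorphic extensions,
\[
\Delta(w)=v(x;\zeta-w-\psi\zeta)-v(x;\zeta),
\]
and Cauchy's estimate gives $\|\Delta(w)\|\leq CC_1W(x,t)|w|/D$. For the other $w$ we bound the two terms of $\Delta$ separately. Thus, for all $w$,
\[
\|\Delta(w)\|\leq CC_1\,\omega_D(w)\bigl(W(x,t)+W(x-w,t)\bigr).
\]
By Lemma~\ref{le:conv}, the part $|x-w|\geq R$ of \eqref{eq:diff} is bounded by the right side of \eqref{eq:keya}.

If $y=x-w$ satisfies $|y|<R$, then $\rho(y)\leq0$. So $\psi(w)=1$ by \eqref{eq:room}, and $|w|\geq\rho(x)\geq D>r_0$. This part of \eqref{eq:diff} equals
\[
\int_{|y|<R}a(x-y;\zeta)\bigl(v(y)-v(x;\zeta)\bigr)dy .
\]
The term containing $v(x;\zeta)$ is at most $CC_1W(x,t)\int_{|w|\geq D}e^{-\phi}\leq CC_1D^{-\sigma}W(x,t)$. This proves \eqref{eq:keya}.

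The same construction applies to $b$. There we use $\|\Delta\|\leq CC_1\omega_D$ and the moment bound in \eqref{A5}, which gives \eqref{eq:keyb}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The a priori bound}
Assume \eqref{A1}--\eqref{A4}, and let $M_0>\sup\|u\|$. Then $\|G(b*u)u\|\leq Q[\|u\|]$, where $Q[\xi]=C_G\,\xi\,(|b|*\xi)$ for a suitable $C_G$. Choose $H\geq1$ with $\beta H\geq C_G|b|(\R^d)$, and put
\[
\Xi(s)=\min\Bigl\{M_0,\frac{s}{(1-Hs)_+}\Bigr\},\qquad s\in[0,1].
\]
This function is Lipschitz, with $\Xi(0)=0$ and $\Xi(1)=M_0$. Where $\Xi<M_0$, we have $\Xi(s)\geq s$ and $s\Xi'=\Xi+H\Xi^2$.

We apply Lemma~\ref{le:comp} to $q=u$ and $\xi(x,t)=\Xi\bigl(W(x,t+g(t))\bigr)$, where $g\geq0$ is increasing. If $\|u\|>\xi$, then $\xi<M_0$ and $t+g(t)<T(x)$, so
\[
\partial_t\xi=\beta(1+g')(\xi+H\xi^2).
\]
By \eqref{eq:flat} and \eqref{eq:chibar} at the time $t+g(t)$, the right side of \eqref{eq:super} is at most $\beta\xi+\beta H\xi^2+C\bar\chi(t)\xi$, with $C$ independent of $g$. So \eqref{eq:super} holds if $\beta g'=C\bar\chi$. Since $\|u_0\|\leq Ce^{-\phi}$, the initial inequality holds for large $g(0)$. The function $g$ is bounded, and therefore
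\begin{equation}\label{eq:apriori}
\|u\|\leq C_0W,\qquad\int_{|y|\geq R}\|u(y,t)\|\,dy\leq C_0e^{\beta t}\chi_R(t).
\end{equation}

In particular, $e^{-\beta t}M(t)$ is integrable and $A$ is finite. Define
\[
\mu(t)=e^{tB}u_\infty+\int_0^te^{(t-s)B}a_\infty M(s)\,ds .
\]
By dominated convergence,
\begin{equation}\label{eq:mu}
e^{-\beta t}\mu(t)\to A\be\qquad\text{as }t\to\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:front}}
\emph{Step 1: the far field at a fixed time.} We show that
\[
z(t):=\limsup_{|x|\to\infty}\|u(x,t)/p(x)-\mu(t)\|
\]
vanishes. Split $(a*u)(x,t)/p(x)$ into the regions $|w|\leq R$, $|x-w|\leq R$, and the rest. As $|x|\to\infty$:
\begin{itemize}
\item the first part is $a(\{|w|\leq R\})\mu(t)+O(z(t))+o(1)$;
\item the second tends to $a_\infty\int_{|y|\leq R}u(y,t)\,dy$;
\item the third is at most $Ce^{\beta t}\chi_R(0)$ for $R\geq r_0$, by \eqref{eq:sub} and \eqref{eq:apriori}.
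\end{itemize}
Also $b*u\to0$, so $G(b*u)u/p\to0$. We let $R\to\infty$ and use $\mu'=B\mu+a_\infty M$ to obtain
\[
\limsup_{|x|\to\infty}\|\partial_tu/p-\mu'\|\leq Cz(t).
\]
The quotient $\partial_tu/p$ is bounded on bounded time intervals, and $z(0)=0$. Fatou's lemma and Gronwall's inequality give $z=0$.

Put $q=u-U$ and let $\eps\in(0,\frac12)$. By Step~1 and \eqref{eq:mu}, for each large $t_0$ there is $R$ such that
\begin{equation}\label{eq:start}
\|q(x,t_0)\|\leq\eps W(x,t_0),\qquad|x|\geq R .
\end{equation}

\emph{Step 2: a barrier.} Since $\partial_tU=f(U)$,
\[
\partial_tq-a*q+mq=G(b*U)U-G(b*u)u+E[U].
\]
By \eqref{eq:flat}, $\|E[U]\|\leq C(\ell^{-\sigma}+\chi)W$ and $\|b*u\|\leq C(W+\ell^{-\sigma})$. Also $\|q\|+\|U\|\leq CW$. Hence Lemma~\ref{le:comp} applies with
\[
Q[\xi]=C'W\bigl(\xi+|b|*\xi+\ell^{-\sigma}+\chi\bigr).
\]

Choose $H$ with $\|q\|\leq HW$ and $\beta H\geq C'(1+|b|(\R^d))$. Fix $S\geq1$ and $j\geq\beta(1+H)$. With $s=\min\{t-T(x),S\}$, put
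\[
Z=\exp\bigl(\beta s+He^{\beta s}\bigr),\qquad Y=e^{j(s-S)},\qquad\vartheta(x)=\min\{1,\ell(R)/\ell(x)\},
\]
\[
\xi=\bigl(g(t)+H\vartheta(x)\bigr)Z+HY .
\]
Here $g$ is increasing, with $g(t_0)=\eps$ and $g\leq1$. We have $W\leq Z\leq C_SW$, so \eqref{eq:start} gives $\|q\|\leq\xi$ at $t=t_0$.

Both $Z$ and $Y$ are Lipschitz functions of $W(x,t-S)$, and $|\vartheta(x-w)-\vartheta(x)|\leq C\omega_{\ell(x)}(w)$. So $\xi$ is flat, with a constant depending on $S$ and $j$ but not on $R$, $t_0$ or $g$.

If $\|q\|>\xi$, then $t<T(x)+S$, since otherwise $\xi\geq H$. At such points
\[
\partial_t\xi\geq g'W+\beta(1+HW)\xi .
\]
By \eqref{eq:flat} and \eqref{eq:chibar}, the right side of \eqref{eq:super} is at most $\beta(1+HW)\xi+C_{S,j}\bar\chi(t)W$. We take $g'=C_{S,j}\bar\chi$, and $t_0$ so large that $g\leq2\eps$. Then $\|q\|\leq\xi$ for $t\geq t_0$.

For $t\leq T(x)+S-1$ we have $Y\leq e^{-j}W$, and hence
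\[
\|q\|/W\leq C_S\bigl(2\eps+H\vartheta(x)\bigr)+He^{-j}.
\]
In this region $\vartheta(x)\to0$ uniformly as $t\to\infty$. Since $\eps$, $j$ and $S$ are arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:plateau}}
For a large $K$, to be fixed below, and $n\geq0$, define
\[
\rho_n(x,t)=\delta\Bigl(\ell(x)+\bigl(\ell(x)-t^k\bigr)_+\Bigr)-K(n+1).
\]
By concavity of $\ell$, each $\rho_n(\cdot,t)$ satisfies \eqref{eq:rho}. It is nonincreasing in $t$, and $\rho_n\leq2\delta\ell-K(n+1)$. The term with $t^k$ provides extra radius before the front arrives, when errors are not yet damped.

Choose $C_1$, independent of $K$, such that
\[
C_1-1\geq C_0,\qquad\|U(x,t;\zeta)\|\leq(C_1-1)W(x,t),\qquad p^*(x)\|\mu(t)\|\leq(C_1-1)e^{\beta t-\phi(x)}.
\]
This is possible by Lemma~\ref{le:orbit} and \eqref{eq:mu}. We call a Borel function $v(x,t)$ \emph{$n$-admissible} if:
\begin{enumerate}
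\item $v=u$ on $\{\rho_n\leq0\}$;
\item $v(\cdot,t)$ is $\rho_n(\cdot,t)$-analytic for each $t$;
\item $\|v(x,t;\zeta)\|\leq C_1W(x,t)$ and $v(x,t;\zeta)\in\cN$ whenever $|\zeta|<\rho_n(x,t)$.
\end{enumerate}

Let $K\geq K_0$, where $K_0$ is so large that Lemma~\ref{le:key} applies and that \eqref{eq:keyb} keeps $b*v$ in a fixed small neighbourhood of $\bar b\,\cN$, on which $G$ is holomorphic. If $v$ is $n$-admissible, then $E[v](\cdot,s)$ is $\rho_{n+1}(\cdot,s)$-analytic. For $|\zeta|<\rho_{n+1}(x,s)$ and $D(s)=\rho_n(x,s)-|\zeta|$, Lemma~\ref{le:key} gives
\begin{equation}\label{eq:Eest}
\begin{aligned}\Bigl\|E[v](x,s;\zeta)-\int_{|y|<R}&a(x-y;\zeta)u(y,s)\,dy\Bigr\|\\&\leq C\bigl(D(s)^{-\sigma}+\chi_R(s)\bigr)W(x,s).\end{aligned}
\end{equation}
This holds for $R=0$, and for every $R$ with $2\delta\ell(R)\leq K(n+1)$. The constant is independent of $K$, $n$ and $v$. The extension is Borel in $s$, because its Taylor coefficients are limits of finite differences.

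If $|\zeta|<\rho_{n+1}(x,t)$, we can therefore consider on $0\leq s\leq t$ the equation
\begin{equation}\label{eq:ode}
\dot y=f(y)+E[v](x,s;\zeta),\qquad y(0)=u_0(x;\zeta).
\end{equation}

\begin{proposition}\label{prop:step}
For every small $\eps>0$ there are $t_\eps$ and $D_\eps$, independent of $K\geq K_0$ and of $n$, with the following property. Let $v$ be $n$-admissible, and suppose that
\[
|\zeta|<\rho_{n+1}(x,t),\qquad\rho_n(x,t)-|\zeta|\geq D_\eps,\qquad K(n+1)\geq D_\eps .
\]
Then the solution of \eqref{eq:ode} exists on $[0,t]$, lies in $\cN$, and satisfies $\|y(s)\|\leq C_1W(x,s)$. Moreover,
\[
\|y(s)-U(x,s;\zeta)\|\leq\eps W(x,s),\qquad t_\eps\leq s\leq t .
\]
\end{proposition}
\begin{proof}
Write $t_0$ and $D$ for $t_\eps$ and $D_\eps$. We first choose $t_0$ and then let $D\to\infty$; the terms $o(\cdot)$ refer to this limit. Since $2\delta\ell(x)\geq D$, we have $|x|\to\infty$ uniformly. Also $D(s)\geq D$ for $s\leq t$.

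\emph{Times $s\leq t_0$.} Here $W(x,s)=e^{\beta s-\phi(x)}$. Any fixed $R$ is allowed in \eqref{eq:Eest} once $D$ is large. We use \eqref{eq:vitali} and \eqref{eq:apriori}, and then let $R\to\infty$. This gives
\[
E[v](x,s;\zeta)=p(x;\zeta)\,a_\infty M(s)+o(e^{-\phi(x)}),
\]
uniformly in $s\leq\min\{t,t_0\}$. Also $y(0)=p(x;\zeta)u_\infty+o(e^{-\phi(x)})$ and $f(y)=By+O(\|y\|^2)$. Hence
\[
y(s)=p(x;\zeta)\mu(s)+o(e^{-\phi(x)}).
\]
So $y(s)\in\cN$ and $\|y(s)\|\leq C_1W(x,s)$ on this interval. If $t<t_0$, we are done. Otherwise \eqref{eq:Uearly} gives
\begin{equation}\label{eq:init}
\frac{\|y(t_0)-U(x,t_0;\zeta)\|}{W(x,t_0)}\leq C\|e^{-\beta t_0}\mu(t_0)-A\be\|+o(1).
\end{equation}

\emph{Times $s\geq t_0$.} Put $z=y-U(x,\cdot\,;\zeta)$ and $J(s)=\sup_{t_0\leq s'\leq s}\|z(s')\|/W(x,s')$. As long as $J\leq\eta/2$,
\[
\dot z=f'(U)z+O(\|z\|^2)+E[v].
\]
Write $T=T(x)$ and $\pi(s,s')=e^{-\nu(s-\max\{s',T\})_+}$. Duhamel's formula, \eqref{eq:prop} and \eqref{eq:Eest} with $R=0$ give
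\[
\frac{\|z(s)\|}{W(x,s)}\leq CJ(t_0)+C\int_{t_0}^s\pi(s,s')\Bigl(J(s)^2W(x,s')+D(s')^{-\sigma}+\chi(s')\Bigr)ds' .
\]
We have $\int_{t_0}^s\pi(s,s')W(x,s')\,ds'\leq1/\beta+1/\nu$. The times $s'\geq T$ contribute at most $D^{-\sigma}/\nu$ to the integral of $\pi D(s')^{-\sigma}$.

For earlier times we use the extra radius. Let $t_*=\min\{t,T\}$. By \eqref{A3}, $t_*^k\leq\ell(x)$ when $D$ is large. So, for $s'\leq t_*$,
\[
D(s')\geq D+\delta(t_*^k-s'^k)\geq D+\delta(t_*-s')^k .
\]
Altogether, $J(s)\leq C\eps'+CJ(s)^2$, where
\[
\eps'=J(t_0)+\int_{t_0}^\infty\chi(s')\,ds'+D^{-\sigma}+\int_0^\infty(D+\delta s'^k)^{-\sigma}ds' .
\]
The last integral tends to $0$ as $D\to\infty$, because $k\sigma>1$. By \eqref{eq:mu} and \eqref{eq:init}, we can make $\eps'$ arbitrarily small by choosing first $t_0$ and then $D$.

A continuity argument gives $J\leq\eps$ on $[t_0,t]$. For $\eps\leq\eta/2$, this implies $y\in\cN$ and $\|y\|\leq C_1W$.
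\end{proof}

\emph{The iteration.} Fix one small $\eps_0$ and put $K=\max\{K_0,D_{\eps_0}\}$. Let $v_0=u$ on $\{\rho_0\leq0\}$ and $v_0=0$ elsewhere. Since $\rho_n$ is $\frac14$-Lipschitz, a real ball $|\zeta|<\rho_n(x,t)$ about $x$ lies in $\{\rho_n(\cdot,t)>0\}$. So $v_0$ is $0$-admissible.

Given an $n$-admissible $v_n$, put $v_{n+1}=u$ on $\{\rho_{n+1}\leq0\}$. Elsewhere put $v_{n+1}(x,t)=y(t)$, where $y$ solves \eqref{eq:ode} with $v=v_n$ and $\zeta=0$.

Proposition~\ref{prop:step} with $\eps_0$ applies to every $|\zeta|<\rho_{n+1}(x,t)$, because $\rho_n-|\zeta|>K$. The solution of \eqref{eq:ode} is holomorphic in $\zeta$. For real $\zeta$ it equals $v_{n+1}(x+\zeta,t)$, by uniqueness. Hence $v_{n+1}$ is $(n+1)$-admissible, and all the iterates are defined.

\emph{Convergence on the real space.} All the $v_n$, and $u$, are bounded by $C_1W$ on $\R^d\times[0,\infty)$. On such functions $f$ is Lipschitz. Since $|a|*W\leq CW$, there is $L\geq1$, which we take larger than this Lipschitz constant, such that
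\[
\|E[v_n]-E[u]\|(x,s)\leq L\,W(x,s)\,d_n(s),\qquad d_n(s):=\sup_{x'}\frac{\|v_n-u\|(x',s)}{W(x',s)} .
\]
Where $\rho_{n+1}(x,t)>0$, we subtract \eqref{eq:E} from \eqref{eq:ode} and use that $W$ is nondecreasing in time. Elsewhere $v_{n+1}=u$. Starting from $d_0\leq2C_1$, Gronwall's inequality and induction give
\begin{equation}\label{eq:picard}
d_n(t)\leq2C_1e^{Lt}\frac{(Lt)^n}{n!}.
\end{equation}

\emph{Conclusion.} For $t\geq1$ take $n=\lceil9Lt\rceil$. Then $(Lt)^n/n!\leq(e/9)^n\leq e^{-n}$, so $d_n(t)\leq2C_1e^{-8Lt}$. Define $C_*$ by $\delta C_*=K(9L+2)+1$. If $\ell(x)\geq C_*t$, then
\[
\rho_{n-1}(x,t)\geq\rho_n(x,t)\geq\delta C_*t-K(n+1)\geq t .
\]

Let $\eps>0$ be arbitrarily small. For large $t$ we have $t\geq\max\{t_\eps,D_\eps\}$ and $Kn\geq D_\eps$. Proposition~\ref{prop:step}, applied to $v_{n-1}$ at $\zeta=0$, gives $\|v_n-U\|\leq\eps W$ at all such points $(x,t)$. Therefore
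\[
\sup_{\ell(x)\geq C_*t}\frac{\|u(x,t)-U(x,t)\|}{W(x,t)}\leq\eps+2C_1e^{-8Lt}.
\]
The constant $C_*$ does not depend on $\eps$, so the theorem is proved.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The solution is global, with $0\leq u\leq e^{\beta t}\sup u_0$. Its boundedness is known, see \cite{FKT15}; we include the short argument.

Tile $\R^d$ by equal cubes $Q$, so small that $\frac\beta\theta b(x-y)\geq b_0>0$ for $x,y$ in the same cube. Put $N_Q=\int_Qu$ and $N(t)=\sup_{s\leq t}\sup_QN_Q(s)$. Since $a\leq Cp$, we have $\ka\,a*u\leq CN(t)$ up to time $t$. On $[0,t]$ it follows that $N_Q'\leq CN(t)-b_0N_Q^2$. Thus $N(t)\leq\max\{N(0),C/b_0\}$. Now $\partial_tu\leq C-mu$, so $u$ is bounded.

For each row of the table, take $\phi=-\log p+\mathrm{const}$ and the listed $\ell$ at large $|x|$. Extend both concavely to $[0,\infty)$. Then \eqref{A3} holds with the following choices.
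\begin{itemize}
\item In the first row, take $\sigma<\min\{1,\alpha\}$ and any $k>1/\sigma$.
\item In the second row, take any $\sigma<1$ and any $k>1/\sigma$.
\item In the third row, take $\frac{\gamma}{1-\gamma}<\sigma<1$ and $\frac1\sigma<k<\frac{1-\gamma}\gamma$.
\end{itemize}
In each case $p$ extends holomorphically to $|\zeta|<c|x|$, with $|\nabla\log p|\leq C/\ell(x)$ there. So $p$ has an analytic tail with $p^*\leq Cp$.

Equation \eqref{eq:log} is \eqref{eq:sys} with the kernel $\ka a$ and $G(y)=\beta y/\theta$. We have $a_\infty=\ka$, $u_\infty=0$, $f'(\theta)=-\beta$ and $\Phi(s)=\theta e^{\beta s}/(\theta+e^{\beta s})$. Since $U$ is comparable to $W$, Theorems~\ref{thm:front} and~\ref{thm:plateau} give the result.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:sharp}]
Equation \eqref{eq:ex} is \eqref{eq:sys} with $a=\eps a_0$, $m=\eps-1$, $b*u=(u(x),u(x-1))$ and $G(y_1,y_2)=1-g(y_1)+2y_2$. Near $[0,\frac13]$ the kinetics is $f(y)=y(1-3y)$. The symbol of the linearization at $\frac13$ is $\eps(\hat a_0(\xi)-1)-\frac13(1+2e^{-i\xi})$, which is positive at $\xi=\pi$.

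We have $u\geq0$. Where $u\geq4$, $\partial_tu\leq\eps\sup u-u$, so $u\leq4$ everywhere. Theorem~\ref{thm:plateau} therefore applies, with $p=a_0$, $\beta=1$ and $A>0$. This gives the plateau.

Let $I_n=[n,n+1)$. At the level $u=2$ we have $\partial_tu\leq4\eps-2<0$, so $u\leq2$ outside $I_0$. On $I_0$, at the level $u=3$, we then have $\partial_tu\geq-3\eps+3(5-4)>0$. So $u\geq3$ on $I_0$ for all times.

Suppose that $n\geq0$ and that $u\geq\frac34$ on $I_n$ from some time on. From that time, on $I_{n+1}$,
\[
\partial_tu\leq4\eps-u/2 .
\]
Hence $u\leq9\eps<\frac1{10}$ on $I_{n+1}$ after a delay independent of $n$. From then on, on $I_{n+2}$, we have $a_0*u\geq\frac3{40\pi}$ and
\[
\partial_tu\geq\frac{3\eps}{40\pi}+u(1-19\eps-u).
\]
Since $1-19\eps>\frac34$, we get $u\geq\frac34$ on $I_{n+2}$ after a further delay independent of $n$. Induction on $n$ completes the proof.
\end{proof}

\end{document}
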